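# Pumping a spin chain into an entangled state in nearly optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that global pulses and one damped oscillator can pump an Ising chain of $N$ spins from any state into an entangled antiferromagnetic state, with infidelity $\epsilon$, in a time $O(N\log(N/\epsilon))$. The protocol uses no measurement, works at any oscillator temperature, and tolerates unknown disorder in the couplings. No control based on one damped oscillator can be faster by more than the logarithm. An extension prepares any state of circuit size $G$ in a time $N+G$, up to logarithms. With parity feedback, the infidelity under local noise is nearly linear in $N$.

---

Entanglement that is maintained by dissipation needs no initialization and recovers after a perturbation [1]. Both properties have been demonstrated with a few trapped ions [2]. Whether they remain useful in a large system depends on the pumping time, which must stay short compared with the time between errors. States of the Greenberger–Horne–Zeilinger (GHZ) type are a demanding test. They cannot be stabilized exactly by fixed quasi-local dissipation [3], and approximate quasi-local schemes trade fidelity against speed of recovery [4].

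A common oscillator can supply the missing nonlocality. Morigi *et al.* [5] considered an Ising chain whose entropy is removed through one damped mode (see also Ref. [6]). They combined spectrally resolved pulses with parity measurements and feedback, and obtained high fidelities numerically for two and four spins. For arbitrary initial states they expected a time exponential in $N$. Their scheme also calls for a cold oscillator and nearly homogeneous couplings. To our knowledge, the best proven time for measurement-free GHZ pumping with global drives is that of Reiter, Reeb, and Sørensen [7], of order $N^{3/2}\log N\,\log(1/\epsilon)/\sqrt\epsilon$. It relies on four-level atoms, of order $N$ drive tones, and a separate decay channel for every atom.

Here we reach $O(N\log(N/\epsilon))$ with two-level spins and a single decay channel, and we prove a lower bound linear in $N$. The idea is to resolve a fixed number of bands of the local field, instead of individual many-body transitions. Defects of the magnetic order are then carried to one end of the chain and erased there. We next extend the method to generic targets. Globally controlled chains of static spins usually move the data or a pointer over up to $N$ sites for each gate [8,9], and we reduce this overhead to a power of $\log N$. Several of our tools are known: band-selective composite pulses [10,11], transport by alternating pulses [8,9,12], cooling through one site [13], and stabilizer pumping [2].

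We take $N$ even and $\hbar=1$. The first target is that of Ref. [5],

$$|\psi_T\rangle=(|{\uparrow\downarrow\uparrow\downarrow}\ldots\rangle+|{\downarrow\uparrow\downarrow\uparrow}\ldots\rangle)/\sqrt2 .\tag{1}$$

It is the unique state with parity $\Pi=\sigma_1^x\cdots\sigma_N^x=1$ in which all the defect numbers $b_j=(1+\sigma_j^z\sigma_{j+1}^z)/2$ vanish.

We work in the rotating frame of the spins and the oscillator, with quadratures $x=a+a^\dagger$ and $p=i(a^\dagger-a)/2$. Four kinds of pulses are applied, one at a time. The first two are generated by

$$H_{\rm int}=\sum_{j=1}^{N-1}J_j\sigma_j^z\sigma_{j+1}^z,\qquad H_{\rm osc}=\pm x\Lambda\ \text{ or }\ \pm2p\Lambda,\tag{2}$$

where $\Lambda=\sum_jg_j\sigma_j^x$. The couplings are unknown, apart from the bounds $J\le J_j\le\kappa J$, with $\kappa<2$, and $g\le g_j\le2g$. The third kind rotates all odd spins, or all even spins, by a common element of SU(2). We show below how a single field can produce these rotations. The fourth kind damps the oscillator,

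$$\mathcal L_\gamma=\gamma(\bar n+1)\mathcal D[a]+\gamma\bar n\,\mathcal D[a^\dagger],\tag{3}$$

with $\mathcal D[X]\rho=X\rho X^\dagger-\{X^\dagger X,\rho\}/2$ and any $\bar n\ge0$. The oscillator starts in its thermal state. The constants in our estimates depend only on $J,\kappa,g,\gamma,\bar n$ and the rotation rate.

Our main result is the following. *For every $0<\epsilon<1/2$ there is a block $\mathcal T$ of these pulses, of duration $O(\log(N/\epsilon))$, such that for all admissible couplings and every initial spin state*

$$\langle\psi_T|\,{\rm Tr}_{\rm osc}\{\mathcal T^\ell\rho(0)\}\,|\psi_T\rangle\ge1-\epsilon\quad\text{for all }\ell\ge N-1.\tag{4}$$

The proof rests on a property of composite pulses. *Fix finitely many disjoint closed intervals $I_k\subset(0,\pi/2)$ and rotations $W_k\in{\rm SU}(2)$. There is a sequence of $O(\log(1/\delta))$ rotations $e^{-i\theta\sigma^x}$, alternating with rotations independent of $\theta$, whose product is within $\delta$ of $W_k$ for all $\theta\in I_k$.* By concatenation and conjugation, it suffices to obtain $e^{-i\beta\sigma^x}$ on one interval $I$ and the identity on the others.

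We use Theorems 3 and 5 of Ref. [11]. Let $A$ be a real even polynomial in $\cos\theta$ of degree at most $2L$. Let $B$ be $\sin\theta$ times a real odd polynomial in $\cos\theta$ of degree less than $2L$. If $A^2+B^2\le1$, there are phases $\phi_k$ such that, for $0\le\theta\le\pi$,

$$e^{i\phi_0\sigma^z}\prod_{k=1}^{2L}e^{-i\theta\sigma^x}e^{i\phi_k\sigma^z}=A-iB\sigma^x+iA'\sigma^y+iB'\sigma^z,\tag{5}$$

with real functions $A'$ and $B'$.

Take angles modulo $\pi$. Choose $d>0$ so small that the $d$-neighborhood of $I$ and its mirror image are disjoint, and lie at least $d$ from the other intervals. Let $f$ be the indicator of this neighborhood, convolved with the normalized kernel proportional to $\cos^{2L}\theta$. The integral of $\cos^{2L}\theta$ over a period is at least $\pi/(2L+1)$. The kernel therefore has weight at most $\eta=(2L+1)\cos^{2L}d$ outside $[-d,d]$. Set

$$A=1-(1-\cos\beta)[f(\theta)+f(-\theta)],\qquad B=\sin\beta\,[f(\theta)-f(-\theta)].$$

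These functions have the required form. The vector $(A,B)$ is a convex combination of $(1,0)$ and $(\cos\beta,\pm\sin\beta)$, so $A^2+B^2\le1$. On each interval the desired vector has weight at least $1-\eta$, so its scalar product with $(A,B)$ is at least $1-2\eta$. The operator norm on differences of SU(2) matrices is the Euclidean distance between unit quaternions. The error is thus at most $2\sqrt\eta$, which falls exponentially with $L$, as claimed.

We first apply this property to the chain alone. Every bond has exactly one end in a given sublattice $S$, so

$$H_{\rm int}=\sum_{j\in S}h_j\sigma_j^z,\qquad h_j=J_{j-1}\sigma_{j-1}^z+J_j\sigma_{j+1}^z,$$

with $J_0=J_N=0$. The fields $h_j$ are conserved as long as only $S$ is rotated. Let $z_j$ be the sum of $\sigma^z$ over the neighbors of spin $j$. Then

- $|h_j|\le(\kappa-1)J$ if $z_j=0$,
- $\pm h_j\in[J,\kappa J]$ if $z_j=\pm1$,
- $\pm h_j\in[2J,2\kappa J]$ if $z_j=\pm2$.

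These five bands are disjoint because $\kappa<2$. An Ising pulse of duration $\pi/(16J)$, followed by a fixed rotation of $S$, acts on spin $j$ as $e^{-i\theta_j\sigma_j^z}$, with $\theta_j=\pi/4+\pi h_j/(16J)\in(0,\pi/2)$. After a change of axes, the composite pulse therefore realizes

$$C_S[W]=\prod_{j\in S}W_j(z_j)\tag{6}$$

for any five rotations $W(z)$, with error at most $N\delta$. We call Eq. (6) a conditional rotation, and take $W(z)$ to be the identity unless stated otherwise.

Two cases are needed. First, spin 1 is the only odd spin with $z_j=\pm1$, so it can be rotated alone, and also conditionally on spin 2. Second, the choice $W(0)=-i\sigma^x$ flips an interior spin $j$ exactly when $b_{j-1}\ne b_j$. It thereby exchanges $b_{j-1}$ and $b_j$. Applying it to the even and then to the odd spins gives a map $\mathcal S$, which moves the defects around the cycle of bonds

$$1\to3\to\cdots\to N-1\to N-2\to\cdots\to4\to2\to1.\tag{7}$$

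We now turn to the oscillator. An echo on spin 1 cancels the coupling of all other spins, whatever their $g_j$:

$$e^{2itp\Lambda}\,\sigma_1^z\,e^{-2itp\Lambda}\,\sigma_1^z=e^{4itg_1p\sigma_1^x}.\tag{8}$$

With $t=\alpha/(4g)$ and a change of axes, this is a displacement $D$ that sends $x$ to $x-\alpha_1\sigma_1^z$, where $\alpha_1=\alpha g_1/g\in[\alpha,2\alpha]$. Suppose that initially $|x|\le\alpha/2$. Then $x$ ends in $[\alpha/2,5\alpha/2]$ if spin 1 is down, and in the mirror interval if it is up.

A pulse $x\Lambda$ of duration $\pi/(24g\alpha)$ conserves $x$. Together with a fixed rotation, it gives the angles $\theta_j=\pi/4+\pi g_jx/(24g\alpha)$. For $x$ in the two intervals, these lie in the disjoint bands $\pi/4\pm[\pi/48,5\pi/24]$. A composite pulse thus realizes an operation $C_x(V)$, which rotates every spin by $V$ on the positive interval and does nothing on the negative one. (For related uses of an oscillator quadrature, see Ref. [14].)

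This operation can be confined to spin 1. Every element of SU(2) is a group commutator $V'V''V'^{-1}V''^{-1}$, because $e^{-i\beta\sigma^z}$ is the commutator of $e^{-i\beta\sigma^z/2}$ and $i\sigma^x$. The commutator of $C_x(V')$ with the rotation $V''$ of spin 1 is therefore the desired operation $C_x^{(1)}(V)$.

We obtain two tools on the window $|x|\le\alpha/2$. The first is a *reset*. The product $C_x^{(1)}(-i\sigma^x)D$ leaves spin 1 up and does not act on the other spins. The reduced spin state $\rho_s$ therefore becomes $|{\uparrow}\rangle\langle{\uparrow}|\otimes{\rm Tr}_1\rho_s$, even if the spins were correlated with the oscillator.

The second is a *fan-out gate*. The product $D^\dagger C_x^{(1)}(i\sigma^x)C_x(-i\sigma^x)D$, followed by a $z$ rotation of spin 1 that removes the phase $(-i)^{N-1}$, equals

$$U=|{\uparrow}\rangle\langle{\uparrow}|_1+|{\downarrow}\rangle\langle{\downarrow}|_1\,\sigma_2^x\cdots\sigma_N^x\tag{9}$$

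up to a global phase. An oscillator-mediated fan-out was also proposed in Ref. [15]. That gate needs a cold mode and a time of order $\sqrt N$ at fixed fidelity.

To keep the oscillator inside the window, we damp it after every reset and every fan-out. Let $s^2=2\bar n+1$. We claim that each of these operations starts with

$$\langle e^{\lambda x}\rangle\le e^{\lambda^2s^2/2+|\lambda|s}\quad\text{for all real }\lambda.\tag{10}$$

The thermal state satisfies Eq. (10). The only coherent pulses that change $x$ are those generated by $p\Lambda$. There are at most four of them per operation, and each shifts $x$ by at most $N\alpha$. They multiply $\langle e^{\lambda x}\rangle$ by at most $e^{4N\alpha|\lambda|}$, *whatever the spins do*. Damping for a time $t_\gamma$ then maps

$$\langle e^{\lambda x}\rangle\to\langle e^{c\lambda x}\rangle\,e^{\lambda^2s^2(1-c^2)/2},\qquad c=e^{-\gamma t_\gamma/2}.$$

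Equation (10) is restored if $c(s+4N\alpha)\le s$. We choose

$$\alpha=2s\Big[1+\sqrt{2\ln(2/\delta^2)}\Big],\qquad\gamma t_\gamma=2\ln(1+4N\alpha/s).\tag{11}$$

By the Chernoff bound, the probability of $|x|>\alpha/2$ is then at most $\delta^2$. Hence the reset and the fan-out act on the reduced spin state as their ideal versions, up to $O(N\delta)$ in trace norm. Each takes a time $O(\log(N/\delta))$. A higher temperature only lengthens the displacement pulses, in proportion to $s$.

The block can now be assembled. Conjugating the reset with the conditional rotation $W(+1)=-i\sigma^x$ of spin 1 gives a map $\mathcal B$ with Kraus operators

$$1-b_1,\qquad\sigma_1^xb_1 .$$

It erases a defect on the first bond. Next, Eq. (9) gives $U\Pi U^\dagger=\sigma_1^x$ and $U\sigma_1^zU^\dagger=\sigma_1^z$. Conjugating with $U$ a reset of spin 1 to $\sigma_1^x=1$ therefore gives a map $\mathcal P$ with Kraus operators

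$$(1+\Pi)/2,\qquad\sigma_1^z(1-\Pi)/2 .$$

This is the parity correction of Ref. [5], performed without a measurement. We set

$$\mathcal T=\mathcal P\,\mathcal B\,\mathcal S.\tag{12}$$

Each of the three ideal maps leaves $|\psi_T\rangle$ unchanged. In the Heisenberg picture they act on functions of $b_1,\ldots,b_{N-1}$ as follows: $\mathcal S$ permutes the variables according to Eq. (7), $\mathcal B$ sets $b_1=0$, and $\mathcal P$ does nothing. In any $N-1$ consecutive blocks, every variable visits the first bond and is erased, and the last $\mathcal P$ sets $\Pi=1$. The ideal $\mathcal T^{N-1}$ thus maps every state exactly to $|\psi_T\rangle$.

Equation (10) holds at all times, so the actual pulses need to be compared with the ideal ones only during the last $N-1$ blocks. The resulting error is $O(N^2\delta)$. Taking $\delta$ to be a small multiple of $\epsilon/N^2$ proves Eq. (4).

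The pumping time $T=O(N\log(N/\epsilon))$ is optimal up to the logarithm. *Allow arbitrary unitaries on spins and oscillator, alternating with the damping (3) for a total time $t_d$. Let the spins start fully mixed, and end with fidelity $\mathcal F$ to any given pure state. If the final mean occupation of the oscillator is $n_f$, then*

$$\gamma t_d\ge N\ln2-\ln\frac{4n_f+2}{\mathcal F^2}.\tag{13}$$

The reason is that damping for a time $t$ raises the largest eigenvalue of the joint density matrix by at most $e^{\gamma t}$. This is a form of the phase-space contraction behind Holevo's bound on entropy gain [16]. To verify it, note that the thermal state $\vartheta_n$ of mean occupation $n$ evolves into $\vartheta_{n'}$, with $n'+1\ge e^{-\gamma t}(n+1)$. If $\rho\le r\mathbb 1$, the compression of $\rho$ to at most $k$ quanta is bounded by $r(1+1/n)^k(n+1)\,\mathbb 1\otimes\vartheta_n$. Since $\|\vartheta_{n'}\|=1/(n'+1)$, its image is bounded by $r(1+1/n)^ke^{\gamma t}$. Now let $n\to\infty$, and then $k\to\infty$.

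Unitaries preserve eigenvalues, so the final state has norm at most $r_f=2^{-N}e^{\gamma t_d}$. Separating the oscillator states with fewer than $k$ quanta gives $\mathcal F\le kr_f+n_f/k$. The choice $k=\lfloor2n_f/\mathcal F\rfloor+1$ yields $r_f\ge\mathcal F^2/(4n_f+2)$, which is Eq. (13).

The couplings (2) give $\sqrt{n_f}\le\sqrt{\bar n}+2gNT$. At fixed fidelity, therefore, $\gamma T\ge N\ln2-O(\log N)$, even with individual addressing. If $K$ two-outcome projective measurements with feedback are also allowed, the same norm bound holds in each of the $2^K$ branches. Then $\gamma t_d$ in Eq. (13) is replaced by $\gamma t_d+K\ln2$.

We next consider generic targets. Give each site a fixed marker $\mu_j\in\{0,1\}$, specified below. Suppose that the eight groups of spins defined by $j\bmod4$ and $\mu_j$ can be rotated separately. *Then any state $|\varphi\rangle$ generated from $|{\uparrow\ldots\uparrow}\rangle$ by $G$ gates, each on an arbitrary pair of spins, is reached from every initial state with infidelity at most $\epsilon$ in a time*

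$$O\!\left((N+G)\log^3\frac{N+G}{\epsilon}\right).\tag{14}$$

To see this, choose $W(z)=e^{-i\beta z\sigma^z}$ in Eq. (6). This gives the disorder-free evolution $\exp(-i\beta\sum_j\sigma_j^z\sigma_{j+1}^z)$ for either sign of $\beta$. Flipping the spins with $j\equiv1,2\pmod4$ reverses the even bonds only, so an echo isolates the odd or the even bonds. Three such evolutions with $\beta=\pi/4$, along $x$, $y$, and $z$, swap the two spins of each selected bond. Swapping on the odd and then on the even bonds gives a unitary $Q$, made of $O(1)$ conditional rotations. It moves the state of site $j$ to site $\chi(j)$, where $\chi$ is the cycle

$$1\to3\to\cdots\to N-1\to N\to N-2\to\cdots\to2\to1.$$

Let $m=\lceil\log_2N\rceil$. There is a cyclic binary word of length $N$ whose $N$ windows of length $m$ are all different [17]. We write this word along the cycle to define the markers. Every spin then has its own address,

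$$u_j=(\mu_j,\mu_{\chi(j)},\ldots,\mu_{\chi^{m-1}(j)}).\tag{15}$$

Let $R_w(V)$ rotate the spins whose address begins with the word $w$. For words of one letter it is given. If $w=w'w''$ and $V$ is the commutator of $V'$ and $V''$, then $R_w(V)$ is the commutator of

$$R_{w'}(V')\quad\text{and}\quad Q^{-|w'|}R_{w''}(V'')\,Q^{|w'|}.\tag{16}$$

Indeed, the second operator rotates spin $j$ exactly when its address continues with $w''$, and the commutator is trivial on any spin that either factor misses. The number of operations for words of length $k$ obeys $c_{2k}\le4c_k+O(k)$. Any single spin is thus rotated with $O(m^2)$ operations. Commutators have served before as logical AND gates [18] and to extract local gates from global ones [19], and binary labels have been stored in the qubits of globally controlled arrays [20]. Here the labels are part of the hardware, so the construction works on an arbitrary spin state.

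With these rotations, Eq. (8) can be applied to any spin $i$, and $C_x$ can be confined to any spin $j$. The product $D^\dagger C_x^{(j)}(-i\sigma^x)D$, followed by damping, is a controlled flip between $i$ and $j$, up to a phase on spin $i$. Any two-spin gate therefore costs a time $O(m^2\log(N/\delta))$, with error $O(m^2N\delta)$.

A circuit $\mathcal V$ of $G+O(N)$ gates maps $|\psi_T\rangle$ to $|\varphi\rangle$. The ideal map $\mathcal V\mathcal T^{N-1}\mathcal V^{-1}$ has $|\varphi\rangle$ as its unique stationary state and reaches it in one application. Taking $\delta=\epsilon/{\rm poly}(N+G)$ proves Eq. (14). Matrix product states of bounded bond dimension have $G=O(N)$ [21], so by Eq. (13) their preparation time is optimal up to logarithms.

We now include the spin noise of Ref. [5],

$$\gamma_{\rm flip}\sum_j\big(\mathcal D[\sigma_j^-]+\mathcal D[\sigma_j^+]\big)+\gamma_{\rm deph}\sum_j\mathcal D[\sigma_j^z].$$

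It is equivalent to Pauli jumps that occur independently of the state, at rate $\Gamma=\gamma_{\rm flip}+\gamma_{\rm deph}$ per spin. Such jumps do not affect the proof of Eq. (10). Equation (4) therefore holds whenever the last $N-1$ blocks contain no jump, and

$$1-\mathcal F\le\epsilon+O\big(\Gamma N^2\log(N/\epsilon)\big)\tag{17}$$

for all $\ell\ge N-1$.

The addresses remove one power of $N$ if feedback is allowed. As in Ref. [5], we treat the measurement of $\Pi$ as ideal and let the noise act during all coherent pulses. *There is a feedback cycle whose long-time average fidelity with $|\psi_T\rangle$, from any initial state, satisfies*

$$1-\mathcal F\le\epsilon+N\Gamma\,{\rm polylog}(N/\epsilon).\tag{18}$$

Apart from logarithms, this is the infidelity that dephasing at rate $\Gamma$ causes during a single idle pulse.

Define $K_1=\Pi$ and $K_j=(-1)^{j-1}\sigma_1^z\sigma_j^z$ for $j\ge2$. The operator $M=\sum_j(1-K_j)/2$ counts violated stabilizers and vanishes only on the target. The operator $\sigma_1^z$ reverses only $K_1$, and $\sigma_j^x$ with $j\ge2$ reverses only $K_j$.

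For a set $S\subset\{2,\ldots,N\}$, add spin 1 if needed to make its size even. Rotate these spins by $\pi/2$ about $z$, measure $\Pi$, and rotate back. Up to a known sign, this measures $\Pi K_S$, where $K_S=\prod_{j\in S}K_j$. The rotation is cheap whenever $S$ is defined by a Boolean formula of depth $O(\log m)$ in the address bits. A single bit is selected by conjugation with a power of $Q$, an intersection by a commutator, and a complement by an additional uniform rotation. Each level of the formula multiplies the cost by a constant, so ${\rm poly}(m)$ operations suffice.

The cycle has three steps:

1. Measure $\Pi$, and apply $\sigma_1^z$ if the result is $-1$.
2. Draw $r\in\{0,\ldots,m\}$ and an affine map $h:\mathbb F_2^m\to\mathbb F_2^{r+1}$ uniformly at random. For $k=1,\ldots,m$, measure $K_{S_k}$, where $S_k$ consists of the spins $j\ge2$ with $h(u_j)=0$ and $k$th address bit equal to 1.
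3. If the results, with $-1$ read as 1 and $+1$ as 0, spell the address of a spin $j\ge2$, measure $K_j$. Apply $\sigma_j^x$ if the result is $-1$.

We pad the cycle to a fixed duration $\tau={\rm poly}(m)\log(1/\delta)$.

Without jumps, the ideal cycle acts as a Markov chain on the eigenvalues of the $K_j$, and it never increases $M$. Suppose that the set $E$ of violated $K_j$ with $j\ge2$ is not empty. We use the isolation argument of Ref. [22]. With probability at least $1/(m+1)$, the number $y=|E|2^{-r-1}$ lies in $(1/4,1/2]$. The values $h(u_j)$ are pairwise independent. Exactly one element of $E$ then has $h(u_j)=0$ with probability at least $y(1-y)\ge3/16$. In that event step 2 returns its address and step 3 repairs it. A violated $K_1$ is always repaired. Hence the mean of $M$ falls by at least $q(1-\mathcal F)$, where $q=3/[16(m+1)]$.

Now consider the jumps. Any part of a conditional rotation is exactly a product of commuting three-site unitaries, so it spreads an operator by at most two sites in each direction. A jump at site $j$ can thus be moved to just before or just after the stabilizer measurement or correction in which it occurs. There it is a unitary supported within a distance $\xi={\rm poly}(m)$ of $j$. Such a unitary changes $\langle M\rangle$ by at most $2\xi+2$ if it misses spin 1, and by at most $N$ otherwise. The latter case concerns at most $\xi+1$ of the $N$ equally likely sites.

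The measurements conserve $\langle M\rangle$. The two corrections, even if misdirected, add at most 2. With $\nu=N\Gamma\tau$ the mean number of jumps per cycle, the change in one cycle therefore obeys

$$\Delta\langle M\rangle\le-e^{-\nu}q(1-\mathcal F)+\nu(3\xi+5)+N^2\delta\,{\rm poly}(m).\tag{19}$$

The last term accounts for the errors of the composite pulses. Since $0\le M\le N$, the left side averages to zero over many cycles. For $\nu\le1$ and $\delta=\epsilon/{\rm poly}(N)$, this gives Eq. (18). For $\nu>1$ that bound is trivial.

It remains to discuss the rotations of separate groups of spins. Some asymmetry of this kind is unavoidable (see also Ref. [23]). If all pulses commute with the reflection of the chain, the weight of the symmetric subspace is conserved. This subspace contains $|\psi_T\rangle$, so a fully mixed state cannot exceed $\mathcal F=(1+2^{-N/2})/2$. In Ref. [5] the symmetry is broken by feedback on one spin. For our purposes two atomic species suffice for Eq. (4), as in recent Rydberg experiments [24]. There are also two alternatives with a single species.

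The first uses a uniform field and precisely tailored couplings, for $N$ divisible by four. Take $J_j=3J/2$ for $j\equiv1,2\pmod4$, and $J_j=J$ otherwise. An Ising pulse of duration $\pi/J$ then equals $Z=\prod_{j\,\rm odd}\sigma_j^z$, up to a phase. The identity

$$e^{-i\beta\sum_j\sigma_j^x}\,Z\,e^{i\beta\sum_j\sigma_j^x}\,Z=e^{-2i\beta\sum_{j\,\rm odd}\sigma_j^x},$$

combined with uniform rotations, gives all sublattice rotations at constant cost. Equation (4) thus holds for identical spins under a uniform drive.

The second uses one beam whose Rabi frequencies lie in a different fixed interval for each group, and are otherwise unknown. (Groups with different, calibrated Rabi frequencies are used in Ref. [9].) The $z$ rotations in Eq. (5) are then just phase shifts of the beam. That sequence rotates any chosen group about $x$ or $y$, and three such rotations give any element of SU(2). All the results above follow, with one more logarithm in the durations, and no individual coupling has to be calibrated.

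In conclusion, a single damped mode can pump a spin chain into the entangled state (1), or into any matrix product state of bounded bond dimension, in a time linear in $N$ up to logarithms. No protocol with this decay channel does better than linear. The spectral resolution required is independent of $N$, and neither a cold mode nor homogeneous couplings are needed. Our proofs assume nearest-neighbor interactions and pulses that can be switched separately. They also assume an oscillator that is undamped during the coherent pulses and stays linear for displacements of order $N\alpha$. We have not optimized the constants and claim no advantage for a few spins. It remains open whether the logarithm in the pumping time can be removed, and whether Eq. (18) can be reached without measurements.

---

[1] B. Kraus *et al.*, Phys. Rev. A **78**, 042307 (2008); F. Verstraete, M. M. Wolf, and J. I. Cirac, Nature Phys. **5**, 633 (2009).

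[2] J. T. Barreiro *et al.*, Nature **470**, 486 (2011); Y. Lin *et al.*, Nature **504**, 415 (2013).

[3] F. Ticozzi and L. Viola, Quantum Inf. Comput. **14**, 265 (2014).

[4] V. Martin and A. Sarlette, arXiv:2306.05070.

[5] G. Morigi, J. Eschner, C. Cormick, Y. Lin, D. Leibfried, and D. J. Wineland, Phys. Rev. Lett. **115**, 200502 (2015); arXiv:1507.02997.

[6] C. Cormick, A. Bermudez, S. F. Huelga, and M. B. Plenio, New J. Phys. **15**, 073027 (2013).

[7] F. Reiter, D. Reeb, and A. S. Sørensen, Phys. Rev. Lett. **117**, 040501 (2016).

[8] S. Lloyd, Science **261**, 1569 (1993); S. C. Benjamin, Phys. Rev. A **61**, 020301(R) (2000); R. Raussendorf, Phys. Rev. A **72**, 052301 (2005); F. Cesa and H. Pichler, Phys. Rev. Lett. **131**, 170601 (2023).

[9] R. Menta *et al.*, arXiv:2603.23362 and references therein; arXiv:2608.05821.

[10] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

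[11] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

[12] G. K. Brennen and J. E. Williams, arXiv:quant-ph/0306056; T. M. Wintermantel *et al.*, Phys. Rev. Lett. **124**, 070503 (2020).

[13] D. Burgarth and V. Giovannetti, Phys. Rev. Lett. **99**, 100501 (2007).

[14] Y. Liu *et al.*, arXiv:2407.10381; S. Singh, B. Royer, and S. M. Girvin, arXiv:2504.19992.

[15] J. A. Jaeger, E. Zapusek, and F. Reiter, arXiv:2605.11073.

[16] A. S. Holevo, Dokl. Math. **82**, 730 (2010).

[17] A. Lempel, J. Combin. Theory A **10**, 253 (1971).

[18] D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989).

[19] G. Ivanyos, A. B. Nagy, and L. Rónyai, arXiv:quant-ph/0608241.

[20] A. Bririd, S. C. Benjamin, and A. Kay, arXiv:quant-ph/0308113.

[21] C. Schön, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

[22] L. G. Valiant and V. V. Vazirani, Theor. Comput. Sci. **47**, 85 (1986).

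[23] H.-Y. Hu *et al.*, arXiv:2508.19075.

[24] R. White *et al.*, arXiv:2601.16257.
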